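\documentclass{amsart}
\title{A short proof of the Bernstein-type theorem for p-minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\centerline{\bf Abstract}

Cheng, Hwang, Malchiodi and Yang classified the entire $C^2$ p-minimal graphs over the $xy$-plane in the Heisenberg group $H_1$. We give a short, self-contained proof of their theorem. One rescaling of the equation shows that, at a singular point, either the Hessian of the solution vanishes or the characteristic direction has a limit. A point of the first kind forces the graph to be a plane. If there is no such point, the characteristic lines are complete and cannot cross, so they are parallel.

The proof uses no structure theory for the singular set. Independently of it, we also derive the local structure theorem of the same authors in a few lines.

\begin{center}
{\bf Contents}
\end{center}

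\begin{enumerate}
\item Introduction and statement of the results
\item Graphs in the Heisenberg group
\item The singular set and proof of Theorem B
\item A Bernstein-type theorem: proof of Theorem A
\end{enumerate}

\section{{\bf Introduction and statement of the results}}

Let $H_1$ be the Heisenberg group, that is, $R^3$ with its standard pseudohermitian structure and contact form $dz+xdy-ydx$. A graph $z=u(x,y)$ in $H_1$ is called p-minimal if
\begin{equation}
\tag{pMGE}
(u_y+x)^2u_{xx}-2(u_y+x)(u_x-y)u_{xy}+(u_x-y)^2u_{yy}=0.
\end{equation}
All three coefficients vanish on the singular set
$$S(u)=\{u_x-y=0,\ u_y+x=0\},$$
and this is the main obstacle to classifying the solutions. Two families of solutions are defined on the whole plane (see [Pau]):
\begin{align}
&u=ax+by+c &&(a,b,c\in R),\tag{1.1}\\
&u=-abx^2+(a^2-b^2)xy+aby^2+g(-bx+ay) &&(a^2+b^2=1,\ g\in C^2(R)).\tag{1.2}
\end{align}
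Our purpose is to give a simple proof of the main theorem of [CHMY1].

\bigskip
\noindent{\bf Theorem A} ([CHMY1]). {\it A function $u\in C^2(R^2)$ solves (pMGE) if and only if it has the form (1.1) or (1.2).}
\bigskip

Away from $S(u)$ the characteristic curves of (pMGE) are straight, and the work lies in following them through $S(u)$. In [CHMY1] this takes several steps. First, $S(u)$ is shown to consist of isolated points and $C^1$ curves. Next, the characteristic direction is shown to have one-sided limits along a singular curve. Finally, one proves that exactly one characteristic passes through each point of such a curve, and describes the characteristics at an isolated singular point. The first and the last step use the divergence theorem on thin regions between tangent curves.

A related classification was obtained independently by Garofalo and Pauls [GP]. Chiu and Liu [CL] gave another proof for $C^\infty$ solutions. They solve the Codazzi-like equation of [CHMY2], sort p-minimal surfaces into types, and determine which types can meet along a singular curve. Ritor\'e and Rosales [RR] determined which entire solutions are area-stationary.

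We replace this analysis by one observation about the vector field
$$V=(u_y+x,\ y-u_x).$$
Let $p_j$ be nonsingular points tending to a singular point $p$, and rescale the equation {\em about $p_j$, at the scale $|V(p_j)|$}. In the limit, the Hessian of $u$ at $p$, viewed as a quadratic form, vanishes on $v+{\rm Im}\,dV_p$, where $v$ is a limit of $V(p_j)/|V(p_j)|$. A nonzero quadratic form cannot vanish on a line that misses the origin. This determines $v$ up to sign, unless the Hessian is zero (Lemma 3.1). Theorem A then follows from Peano's existence theorem, and no uniqueness statement at singular points is needed.

Although we do not need the structure of $S(u)$, the same notation gives it quickly. Off $S(u)$ put $N(u)=(u_x-y,u_y+x)/|V|$, and let $H={\rm div}\,N(u)$ be the p-mean curvature.

\bigskip
\noindent{\bf Theorem B} ([CHMY1]). {\it Let $u\in C^2(\Omega)$, where $\Omega\subset R^2$ is a domain, and let $p_0\in S(u)$. Assume that, for some constant $C$, we have $|H(q)|\leq C/|q-p_0|$ at all nonsingular points $q$ near $p_0$. If $p_0$ is not an isolated point of $S(u)$, then near $p_0$ the set $S(u)$ is a $C^1$ curve through $p_0$.}
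\bigskip

Versions of Theorem B in contact sub-Riemannian 3-manifolds are given in [Sh] and [Ga].

Several ingredients below come from [CHMY1]: the field $V$, the straightness of characteristics, the auxiliary curve in the proof of Theorem B, and the plan of separating a radial case from a parallel one by extending the characteristic direction over $S(u)$. We reprove everything we use. The field $V$ is the characteristic vector field of contact topology, and it is standard that its divergence does not vanish at its zeros ([Ge, Section 4.6], [BBC]). A similar alternative, constant or vortex, holds for the zero-energy states of Jabin, Otto and Perthame [JOP]. To our knowledge, the new points are the rescaling proof of Lemma 3.1, the use of existence in place of uniqueness in Section 4, and the pointwise proof of Theorem B.

\section{{\bf Graphs in the Heisenberg group}}

Let $u\in C^2(\Omega)$. The field $V=(u_y+x,y-u_x)$ is of class $C^1$, and $S(u)$ is its zero set. We write $A_p$ for the differential of $V$ at $p$, and $Q_p$ for the Hessian form of $u$ at $p$:
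\begin{equation}
\tag{2.1}
A=\left[\begin{array}{cc}1+u_{xy}&u_{yy}\\-u_{xx}&1-u_{xy}\end{array}\right],
\qquad
Q(w)=u_{xx}w_1^2+2u_{xy}w_1w_2+u_{yy}w_2^2 .
\end{equation}
Both are continuous in $p$. From (2.1) we read off
\begin{equation}
\tag{2.2}
{\rm tr}\,A_p=2,\qquad \det(A_pw,w)=Q_p(w),\qquad A_p=I\iff Q_p=0.
\end{equation}
In particular $A_p$ is never zero. Equation (pMGE) says that
\begin{equation}
\tag{2.3}
Q_p(V(p))=0\quad\mbox{for all }p\in\Omega .
\end{equation}

Off $S(u)$, write $V/|V|=(\cos\phi,\sin\phi)$ with a locally defined $C^1$ function $\phi$. Then $N(u)=(-\sin\phi,\cos\phi)$ and $d\phi(w)=\det(V,Aw)/|V|^2$. By (2.2),
\begin{equation}
\tag{2.4}
H={\rm div}\,N(u)=-d\phi\Big(\frac{V}{|V|}\Big)=\frac{Q(V)}{|V|^3}.
\end{equation}
A {\em characteristic curve} is an integral curve of $V/|V|$ or $-V/|V|$ in $\Omega\setminus S(u)$.

\bigskip
{\bf Lemma 2.1.} \textsl{If $u$ solves (pMGE), then $V/|V|$ is constant along every characteristic curve. In particular, these curves are straight.}
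\bigskip

Proof. By (2.3) and (2.4), $d\phi(V)=0$.
\begin{flushright}Q.E.D.\end{flushright}

\section{{\bf The singular set and proof of Theorem B}}

The following lemma is the only result of this section used for Theorem A.

\bigskip
{\bf Lemma 3.1.} \textsl{Let $u\in C^2(\Omega)$ solve (pMGE), and let $p\in S(u)$ satisfy $A_p\neq I$. Then $A_p$ has rank one, and the line spanned by $V(q)$ tends to ${\rm Im}\,A_p$ as $q\to p$ in $\Omega\setminus S(u)$.}
\bigskip

Proof. Consider a sequence of nonsingular points $p_j\to p$ such that $V(p_j)/r_j$ converges to a unit vector $v$, where $r_j=|V(p_j)|\to0$. Such sequences exist, because $A_p\neq0$ and the unit circle is compact. By the same compactness, it suffices to show for every such sequence that $A_p$ has rank one and $v\in{\rm Im}\,A_p$.

Fix $w\in R^2$ and put $q_j=p_j+r_jw$. Then $q_j\to p$, and since $A$ is continuous,
\begin{equation}
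\tag{3.1}
\frac{V(q_j)}{r_j}=\frac{V(p_j)}{r_j}+\int_0^1A_{p_j+tr_jw}\,w\,dt\ \longrightarrow\ v+A_pw .
\end{equation}
Divide equation (2.3) at $q_j$ by $r_j^2$ and let $j\to\infty$. We obtain
\begin{equation}
\tag{3.2}
Q_p(v+A_pw)=0\quad\mbox{for all }w\in R^2 .
\end{equation}
By (2.2) we have $Q_p\neq0$, so the zero set of $Q_p$ lies in a union of two lines through the origin. By (3.2) it contains the affine subspace $v+{\rm Im}\,A_p$, whose dimension is at least one. This subspace must be one of the two lines. Hence $A_p$ has rank one and $v\in{\rm Im}\,A_p$.
\begin{flushright}Q.E.D.\end{flushright}

Remark. Rescaling about $p$ itself gives only $Q_p(A_pw)=0$; compare the expansion in the proof of Lemma 3.8 of [CHMY1]. That identity does not control the direction of $V$ along sequences approaching $p$ tangentially to $\ker A_p$. Centering at $p_j$ treats all sequences at once.

\bigskip
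\noindent{\bf Proof of Theorem B:}

If $A_{p_0}$ were invertible, $p_0$ would be an isolated zero of $V$. So $A_{p_0}$ has rank one, and $Q_{p_0}\neq0$ by (2.2). Choose a unit vector $w$ with $Q_{p_0}(w)\neq0$. By (2.2), $w$ is not an eigenvector of $A_{p_0}$, so it does not lie on the invariant line ${\rm Im}\,A_{p_0}$.

The $C^1$ function $f=\det(V,w)$ vanishes on $S(u)$. Its differential at $p_0$ is $h\mapsto\det(A_{p_0}h,w)$, whose kernel is exactly the line $\ker A_{p_0}$. So, near $p_0$, the set $\Gamma=\{f=0\}$ is a $C^1$ curve which contains $S(u)$ and is tangent to $\ker A_{p_0}$ at $p_0$. The tangency gives $|V(q)|=o(|q-p_0|)$ as $q\to p_0$ on $\Gamma$.

At a nonsingular point $q\in\Gamma$ near $p_0$ we have $V(q)=\pm|V(q)|w$, and (2.4) yields
\begin{equation}
\tag{3.3}
|Q_q(w)|=|H(q)|\,|V(q)|\leq C\frac{|V(q)|}{|q-p_0|}.
\end{equation}
As $q\to p_0$ on $\Gamma$, the left side tends to $|Q_{p_0}(w)|>0$ and the right side tends to $0$. Therefore every point of $\Gamma$ close enough to $p_0$ is singular, and $S(u)=\Gamma$ near $p_0$.
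\begin{flushright}Q.E.D.\end{flushright}

\section{{\bf A Bernstein-type theorem: proof of Theorem A}}

We use Peano's theorem in the following form ([Ha, Chapter II]). If $e:R^2\to R^2$ is continuous and bounded, then for every $p\in R^2$ there is a $C^1$ curve $\gamma:R\to R^2$ with $\gamma(0)=p$ and $\gamma'=e(\gamma)$.

\bigskip
\noindent{\bf Proof of Theorem A:}

Let $u\in C^2(R^2)$ solve (pMGE).

\medskip
Case 1. $A_{p_0}=I$ at some singular point $p_0=(x_0,y_0)$.

Since $V(p)=p-p_0+o(|p-p_0|)$, the inequality
\begin{equation}
\tag{4.1}
V(p)\cdot(p-p_0)>0\qquad(p\neq p_0)
\end{equation}
holds near $p_0$. Let $B$ be the largest open disc centered at $p_0$ on which it holds, where $B=R^2$ is allowed. Then $p_0$ is the only singular point in $B$.

Starting from $p\in B\setminus\{p_0\}$, follow the characteristic curve in the direction $-V$ as far as it goes. By (4.1) the distance to $p_0$ decreases, so the curve stays in a compact subset of $B$. By Lemma 2.1 it is straight, so it is a bounded segment. Its endpoint is singular, since otherwise it could be continued. Thus the endpoint is $p_0$, and $V(p)$ is parallel to $p-p_0$. In other words,
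$$0=\det(V(p),p-p_0)=(p-p_0)\cdot\nabla(u-y_0x+x_0y)(p)\qquad\mbox{for }p\in B.$$
Integrating along radii gives $u=y_0x-x_0y+c$ in $B$, and hence $V(p)=p-p_0$ in $\bar B$. If $B$ had finite radius, (4.1) would hold on the compact circle $\partial B$, and therefore on a larger disc. So $B=R^2$, and $u$ has the form (1.1).

\medskip
Case 2. $A_p\neq I$ at every singular point $p$. (This includes the case $S(u)=\emptyset$.)

By Lemma 3.1 we can define a line field on the whole plane by
$$\ell(p)={\rm span}\,V(p)\quad\mbox{if }p\notin S(u),\qquad
\ell(p)={\rm Im}\,A_p\quad\mbox{if }p\in S(u).$$
It is clearly continuous off $S(u)$. At $p\in S(u)$ it is continuous along nonsingular sequences by Lemma 3.1. It is also continuous along singular sequences: if $A_pw\neq0$, then $A_qw$ spans $\ell(q)$ for all singular $q$ near $p$. Since the plane is simply connected, $\ell$ is spanned by a continuous unit vector field $e$.

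By Peano's theorem, every point lies on a $C^1$ curve $\gamma:R\to R^2$ with $\gamma'=e(\gamma)$. We claim that $\gamma'$ is constant. At a singular point, $A$ has rank one and trace $2$, so it acts on its image as multiplication by $2$. Hence, whenever $\gamma(s)\in S(u)$,
\begin{equation}
\tag{4.2}
(V\circ\gamma)'(s)=A_{\gamma(s)}\gamma'(s)=2\gamma'(s)\neq0 .
\end{equation}
The zeros of $V\circ\gamma$ therefore form a closed discrete subset of $R$. On each complementary interval $\gamma$ is a characteristic curve, so $\gamma'$ is constant there by Lemma 2.1. Since $\gamma'$ is continuous, it is constant on $R$.

Thus every point $p$ lies on a whole straight line, with direction $e(p)$, along which $e$ is constant. If $e(p)$ and $e(q)$ were not parallel, the corresponding lines would meet at a point where $e$ takes both values. So $\ell$ is constant, spanned by some unit vector $(a,b)$, and $V$ is everywhere a multiple of $(a,b)$. This means
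\begin{equation}
\tag{4.3}
au_x+bu_y=-bx+ay .
\end{equation}
In the coordinates $\xi=ax+by$, $\eta=-bx+ay$, equation (4.3) reads $u_\xi=\eta$. Hence $u=\xi\eta+g(\eta)$, where $g(\eta)=u(-b\eta,a\eta)$ is of class $C^2$. This is (1.2).

\medskip
Conversely, the functions (1.1) have $Q=0$. The functions (1.2) satisfy (4.3), so $V$ is a multiple of $(a,b)$, and $Q(a,b)=u_{\xi\xi}=0$. In both cases (2.3) holds.
\begin{flushright}Q.E.D.\end{flushright}

Remark. The continuity of the second derivatives, used in (3.1), cannot be weakened to local boundedness. Following an example in Section 3 of [CHMY1], let $u=-xy$ for $y\geq0$ and $u=-xy+y^2$ for $y<0$. This $C^{1,1}$ function solves (pMGE) off its singular line $\{y=0\}$. But $V$ is parallel to $(0,1)$ above that line and to $(1,1)$ below it, so $u$ belongs to neither family.

\end{document}
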